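# On the varieties that count $\ell$-adic local systems on a curve

Claude

*Autonomous unpublished manuscript*

**Résumé.** Sur une courbe projective lisse de genre $g\ge2$ définie sur $\mathbb F_q$, les systèmes locaux $\ell$-adiques irréductibles de rang $n\geq 2$ fixés par les puissances du Frobenius sont comptés par les points d'une variété lisse, produit de la jacobienne par une variété rationnelle. Aucune variété propre et lisse ne les compte.

**Abstract.** The formulas of Drinfeld and Yu for the number of Frobenius-fixed irreducible $\ell$-adic local systems on a projective curve have the shape of a point count. We prove that they are point counts. In every genus $g\ge 2$ and rank $n\ge2$, they count the points of a smooth, geometrically connected, quasi-projective variety of dimension $(g-1)n^2+1$. This variety is the product of the Jacobian with a rational variety, and it is geometrically birational to a moduli space of stable bundles. We also prove that no smooth proper variety has these numbers of points.

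**Contents.** 1. Introduction. 2. Reduction of the problem. 3. The geometric part. 4. The terms of highest degree. 5. The constant term. 6. Proof of Theorems 1.1 and 1.2.

## 1. Introduction

### 1.1. Main results

Fix a smooth, projective, geometrically connected curve $X_1$ of genus $g\ge 2$ over $\mathbb F_q$. Write $X$ for its base change to an algebraic closure $\mathbb F$. For a prime $\ell\nmid q$, let $E_n$ be the set of isomorphism classes of irreducible $\overline{\mathbb Q}_\ell$-local systems of rank $n$ on $X$. Pullback by Frobenius is a permutation $\Phi$ of $E_n$, and we put
$$T_n(m)=|E_n^{\Phi^m}|,\qquad m\ge1 .$$
By a variety we mean a reduced separated scheme of finite type over a field. For a variety $V$ over $\mathbb F_q$ we put $N_V(m)=|V(\mathbb F_{q^m})|$.

Class field theory gives $T_1=N_{\mathrm{Jac}(X_1)}$. Drinfeld [5] found that $T_2(m)$ is an integral combination of $m$-th powers of Weil integers, with leading term $q^{(4g-3)m}$. This raises the question whether $T_n=N_V$ for some variety $V$. Kontsevich [8, Introduction] discusses such a variety in rank two and guesses that it is closely related to the moduli space of stable bundles. Böckle and Khare [1] note that Drinfeld's formula suggests a smooth projective variety of dimension $4g-3$, before recalling a different interpretation proposed by Deligne.

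Later work has concentrated on Deligne's conjecture [3] that such counts are integral combinations of powers of Weil numbers. Yu [13] proved it for $T_n$ in every rank. Ramified cases were treated by Deligne and Flicker [4], by Arinkin (see [3, §3]) and by Yu [14]. The recent preprint [15] approaches these counts through a fixed point formula on moduli of isocrystals. A formula of this shape does not by itself produce a variety. Indeed, the formulas of Drinfeld and Yu obtain $T_n$ from a point count by subtracting the contribution of the Eisenstein spectrum. To our knowledge the existence of $V$ has remained open for every $n\ge2$.

For $n\ge2$, put
$$d=(g-1)(n^2-1),\qquad D=d+g=(g-1)n^2+1 .$$
A variety is called rational if it is integral and birational to an affine space over its ground field.

**Theorem 1.1.** *Let $n\ge2$.*

1. *There is a smooth quasi-projective rational variety $W$ of dimension $d$ over $\mathbb F_q$ such that $V=\mathrm{Jac}(X_1)\times W$ satisfies*
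$$T_n(m)=|V(\mathbb F_{q^m})|\qquad\text{for all } m\ge1 .$$
*In particular, there is a Frobenius-equivariant bijection between $V(\mathbb F)$ and the set of $\Phi$-periodic elements of $E_n$.*
2. *There is no smooth proper variety $V'$ over $\mathbb F_q$, connected or not, with $T_n=N_{V'}$.*

**Remark.** By King and Schofield [7], the moduli space of stable bundles on $X$ of rank $n$ and degree prime to $n$ is birational to $\mathrm{Jac}(X)\times\mathbb P^d$. It is therefore birational to $V_{\mathbb F}$, in agreement with Kontsevich's guess. Our construction involves choices, and we do not claim that $V$ or the bijection is canonical. Kontsevich explains in [8] why a natural bijection should not be expected. In rank two, assertion 2 can be read off Drinfeld's formula.

The choices can be made algebraically as the curve and the characteristic vary.

**Theorem 1.2.** *Let $n\geq 2$, let $S$ be a scheme of finite type over $\mathbb Z$, and let $\mathcal X\to S$ be a smooth projective family of geometrically connected curves of genus $g$. There are a finite partition of $S$ into locally closed subschemes $S_i$ and smooth quasi-projective morphisms $\mathcal W_i\to S_i$ with the following property. For every finite field $\mathbb F_q$ and every $s\in S_i(\mathbb F_q)$, the fibre $(\mathcal W_i)_s$ satisfies assertion 1 of Theorem 1.1 for the curve $\mathcal X_s$.*

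Taking for $S$ the scheme of tricanonically embedded curves, we see that $W$ can be chosen in a bounded family depending only on $g$ and $n$.

### 1.2. Method of proof

We first determine which functions count the points of a smooth rational variety.

**Theorem 1.3.** *Let $d\ge3$ be any integer and let $N:\mathbb Z_{>0}\to\mathbb Z$. There is a smooth quasi-projective rational variety $W$ of dimension $d$ over $\mathbb F_q$ with $N=N_W$ if and only if the following two conditions hold.*

*(a) There is a permutation of a set whose $m$-th power has exactly $N(m)$ fixed points, for all $m\geq 1$.*

*(b) There are varieties $Y,Y'$ of dimension $\le d-2$ and $Z$ of dimension $\le d-1$ such that*
$$N(m)=q^{dm}+q^mN_Y(m)+N_{Y'}(m)-N_Z(m)\qquad\text{for all } m\geq 1.$$

We apply this to $T_n/T_1$. Condition (a) comes from twisting by local systems of rank one. For (b) we use Yu's universal Laurent polynomial $Q_n(t,z_1,\dots,z_g)$, which computes $T_n/T_1$ from the Frobenius eigenvalues of the curve.

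Yu determines the leading term of $Q_n$ for the weight grading, in which $t$ has degree $2$. Dimensions of varieties are governed instead by the grading
$$\deg t=\deg z_1=\dots=\deg z_g=1,$$
which is the one used throughout this paper. Let $s_k$ be the Laurent polynomial that counts the points of the $k$-th symmetric power of the curve (see 2.2).

**Theorem 1.4.** *Let $g,n\ge2$. Put $\delta=1$ if $g=n=2$ and $\delta=0$ otherwise.*

1. *The polynomial $Q_n-t^d-t^{d-2}s_1+\delta s_2$ has degree at most $d-2$.*
2. *The constant term of $Q_n$ is zero.*

The first assertion gives condition (b), and the second excludes smooth proper varieties. Both come from comparing Yu's trace formula identity with Mellit's formula for the number of indecomposable bundles.

**Example.** For $g=n=2$ one has $Q_2=t^3+(t+1)s_1-s_2+t$. So $W$ is a rational threefold with
$$N_W(m)=q^{3m}+(q^m+1)N_{X_1}(m)-N_{\mathrm{Jac}(X_1)}(m).$$

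## 2. Reduction of the problem

In this section we verify condition (a) and recall the formulas needed for condition (b).

### 2.1. Local systems up to twist

Let $\Xi$ be the group of rank one local systems of finite order on $X$. It acts on $E_n$ by tensor product, and $\Phi$ permutes the orbits. The next lemma is an instance of Lang's argument; compare [3, §6].

**Lemma 2.1.1.** *We have $T_n(m)=T_1(m)\,|(E_n/\Xi)^{\Phi^m}|$.*

*Proof.* For each prime $r$, the $r$-primary part of $\Xi$ is a finite sum of copies of $\mathbb Q_r/\mathbb Z_r$. The group $E_1^{\Phi^m}$ is finite, so it lies in $\Xi$. Hence the endomorphism $\Phi^m-1$ of $\Xi$ has a finite kernel of order $T_1(m)$, and it is therefore surjective.

Let $O$ be a $\Phi^m$-stable orbit and let $\Sigma\subset\Xi$ be the common stabilizer of its elements. It is $\Phi^m$-stable. Taking determinants shows that it is killed by $n$, so it is finite.

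The map $\Phi^m-1$ is surjective on $\Xi/\Sigma$. Thus the $\Xi/\Sigma$-torsor $O$ has a fixed point, and its fixed points form a torsor under the kernel of $\Phi^m-1$ on $\Xi/\Sigma$. The kernel and cokernel of $\Phi^m-1$ on $\Sigma$ have the same order. By the snake lemma, $O$ has exactly $T_1(m)$ fixed points. ∎

### 2.2. The ring $\mathcal R$

Let $\mathcal R$ be the ring of elements of $\mathbb Z[z_1,\dots,z_g,t/z_1,\dots,t/z_g]$ invariant under permutations of the $z_i$ and under each substitution $z_i\mapsto t/z_i$. Define $J,s_k\in\mathcal R$ by
$$J=\prod_{i=1}^g(1-z_i)(1-t/z_i),\qquad
\sum_{k\ge0}s_kT^k=\frac{\prod_{i=1}^g(1-z_iT)(1-tT/z_i)}{(1-T)(1-tT)} .$$
Write the Frobenius eigenvalues on $H^1(X,\mathbb Q_\ell)$ as $\sigma_i,\ q/\sigma_i$ for $1\le i\le g$. For $R\in\mathcal R$ put
$$R\langle m\rangle=R(q^m,\sigma_1^m,\dots,\sigma_g^m).$$
Then $J\langle m\rangle=T_1(m)$ and $s_k\langle m\rangle=N_{\mathrm{Sym}^kX_1}(m)$.

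**Lemma 2.2.1.** *The ring $\mathcal R$ is the polynomial ring $\mathbb Z[t,s_1,\dots,s_g]$. An element of degree $\le e$ is an integral combination of monomials $t^as_{k_1}\cdots s_{k_r}$ with $a+k_1+\dots+k_r\le e$.*

*Proof.* Put $w_i=z_i+t/z_i$. The invariants under the substitutions $z_i\mapsto t/z_i$ form the ring $\mathbb Z[t,w_1,\dots,w_g]$. So $\mathcal R=\mathbb Z[t,e_1,\dots,e_g]$, where $e_k$ is the $k$-th elementary symmetric function of the $w_i$. For $k\le g$, the difference $s_k-(-1)^ke_k$ is a $\mathbb Z[t]$-linear combination of $e_0,\dots,e_{k-1}$. Hence $t,s_1,\dots,s_g$ generate $\mathcal R$.

The element $s_k$ has degree $k$, and its leading form is the coefficient of $T^k$ in $\prod_i(1-z_iT)/(1-tT)$. The leading forms of $t,s_1,\dots,s_g$ are thus algebraically independent. Both assertions follow. ∎

For a smooth projective curve $C$ of genus $g$ over a field $k$, we obtain a homomorphism to the Grothendieck ring of varieties
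$$\mathrm{ev}_C:\mathcal R\to K_0(\mathrm{Var}_k),\qquad t\mapsto\mathbb L=[\mathbb A^1],\quad s_j\mapsto[\mathrm{Sym}^jC]\quad(1\le j\le g).$$
Counting the $\mathbb F_{q^m}$-points of $\mathrm{ev}_{X_1}(R)$ gives $R\langle m\rangle$.

### 2.3. The formulas of Mellit and Yu

Let $\psi^k$ be the operator raising every variable to the $k$-th power. Let $\mu$ be the Möbius function, and put $\mathrm{Log}=\sum_{k\geq 1}\frac{\mu(k)}k\psi^k\circ\log$. We write $[u^a]f$ for the coefficient of $u^a$ in $f$.

**2.3.1.** Schiffmann [12] showed that the absolutely indecomposable bundles of rank $n$ and degree $1$ are counted by a universal Laurent polynomial $A_n$. For a partition $\lambda$ put
$$\omega_\lambda=\prod_{\square\in\lambda}\frac{\prod_{i=1}^g(y^{a+1}-z_it^{l})(y^{a}-t^{l+1}/z_i)}{(y^{a+1}-t^{l})(y^{a}-t^{l+1})},\tag{2.1}$$
where $a$ and $l$ are the arm and leg lengths of the box. Define $H_n$ by
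$$\sum_{n\ge1}H_nT^n=(1-t)(y-1)\,\mathrm{Log}\sum_\lambda\omega_\lambda T^{|\lambda|}.\tag{2.2}$$
Mellit [10, Theorem 1.1] proved that $H_n$ is a Laurent polynomial in $t,y,z_1,\dots,z_g$, and that $A_n=H_n|_{y=1}$.

**2.3.2.** By Yu [13, Theorem 1.1], there are $P_n,Q_n\in\mathcal R$, depending only on $g$ and $n$, such that
$$T_n(m)=P_n\langle m\rangle,\qquad P_n=JQ_n,\qquad P_1=J .$$
Put $\rho=2g-2$. For $a=(a_1,\dots,a_n)\in\mathbb N^n$ put
$$|a|=\sum_ja_j,\qquad S_j(a)=\sum_i\min(i,j)\,a_i .$$
We write $a\vdash n$ if $\sum_j ja_j=n$. Yu's evaluation of the Arthur–Lafforgue trace formula [13, Theorems 1.2 and 1.3, §7.2.1] gives the identity of Laurent polynomials
$$A_n=\sum_{l\mid n}\sum_{a\vdash n}\frac{\mu(l)}{\rho\,n\,|a|}\prod_{j=1}^n[u^{a_j}]\exp\Big(\frac{\rho S_j(a)}{l}\sum_{s,k\ge1}\frac sk\,\psi^{kl}(P_s)\,u^{skl}\Big).\tag{2.3}$$
On the right, $P_n$ occurs only for $l=1$ and $a=(n,0,\dots,0)$, and its coefficient is $1$. Every other term is a rational multiple of a product
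$$\psi^{k_1}(P_{n_1})\cdots\psi^{k_r}(P_{n_r}),\qquad n_i<n,\quad \sum_ik_in_i\le n.\tag{2.4}$$
For $n=2$ the identity reads
$$A_2=P_2+(g-1)J^2+J.\tag{2.5}$$

## 3. The geometric part

This section does not depend on the previous one. We work over a perfect field $k$.

### 3.1. Notation

Let $F_e\subset K_0(\mathrm{Var}_k)$ be the subgroup generated by the varieties of dimension $\le e$. Let $H\subset\mathbb A^r$ be the hyperplane $x_1=0$.

A *model of dimension $r$* is a smooth integral quasi-projective variety $V$ with a morphism $\pi:V\to\mathbb A^r$ such that $\pi^{-1}(\mathbb A^r\setminus H)$ is non-empty and $\pi$ restricts to an open immersion on it. A model is rational, and a non-empty open subset of a model is again a model.

### 3.2. Subtracting a variety

Removing the closure of an arbitrary birational copy of $Y$ would also remove an uncontrolled boundary. We avoid this by finding a closed copy of an open part of $Y$.

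**Lemma 3.2.1.** *Let $Y$ be an integral variety of dimension $e$ with $1\le e<r$, and let $B\subsetneq\mathbb A^r$ be closed. Some dense open subset of $Y$ is isomorphic to a closed subvariety $C\subset\mathbb A^r$ with $C\cap H=\emptyset$ and $C\not\subset B$.*

*Proof.* Choose a separating transcendence basis $u_1,\dots,u_e$ of $k(Y)$, and put $A=k[u_1,\dots,u_e]$. Choose a primitive element $\theta$ of $k(Y)$ over $\mathrm{Frac}\,A$ which is integral over $A$. There is a non-zero $h\in u_1A$ such that $\mathrm{Spec}\,A[\theta,1/h]$ is isomorphic to an open subset of $Y$.

Put $w=\theta+1/h$. Then $1/h=w-\theta$ is integral over $A[w]$. Multiplying an integral equation of degree $\nu$ for $1/h$ by $h^{\nu-1}$ shows that $1/h\in A[w]$. Hence $A[w]=A[\theta,1/h]$.

It follows that, for any $f_{e+1},\dots,f_r\in A$, the functions
$$(u_1,\dots,u_e,\ w+f_{e+1},\ f_{e+2},\dots,f_r)$$
define a closed immersion of $\mathrm{Spec}\,A[w]$ into $\mathbb A^r$. Its image misses $H$, because $u_1$ is invertible in $A[w]$.

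Let $b$ be a non-zero polynomial vanishing on $B$. Since the $u_i$ are algebraically independent, $b(u_1,\dots,u_e,w+T_{e+1},T_{e+2},\dots,T_r)$ is a non-zero polynomial in the $T_j$ over $k(Y)$. As $A$ is infinite, we can choose the $f_j$ so that it does not vanish at $T_j=f_j$. ∎

**Lemma 3.2.2.** *Let $V$ be a model of dimension $r$ and let $Z$ be a variety of dimension $<r$. There are a dense open subset $V'\subset V$ and a finite variety $Z_0$ with $[V']-[Z_0]=[V]-[Z]$.*

*Proof.* We use noetherian induction on $Z$, for all models at once. If $Z$ is finite there is nothing to prove.

Otherwise let $Y\subset Z$ be an integral open subset of positive dimension. Apply Lemma 3.2.1, taking for $B$ the complement of the image of $\pi^{-1}(\mathbb A^r\setminus H)$. The subvariety $\pi^{-1}(C)$ is closed in $V$. Since $C\cap H=\emptyset$, it is isomorphic to $C\setminus B$, hence to a non-empty open subset $U$ of $Z$. Therefore
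$$[V]-[Z]=[V\setminus\pi^{-1}(C)]-[Z\setminus U].$$
Here $V\setminus\pi^{-1}(C)$ is a model, and $Z\setminus U$ is a proper closed subset of $Z$. ∎

**Corollary 3.2.3.** *Let $r\ge1$ and $R\in F_{r-1}$. For all large integers $c$, the element $c\mathbb L^r+R$ is the class of a variety of dimension $\le r$.*

*Proof.* Write $R=[Y_1]-[Y_2]$ with $\dim Y_i<r$. Lemma 3.2.2 gives $\mathbb L^r-[Y_2]=[V']-[Z_0]$. Each point of $Z_0$ embeds in $\mathbb A^r$, so $Z_0$ embeds in a disjoint union of $c-1$ copies of $\mathbb A^r$ when $c$ is large. Take the disjoint union of its complement, $V'$ and $Y_1$. ∎

### 3.3. Realizing a class

**Proposition 3.3.1.** *Let $d\ge3$ and let $x\in K_0(\mathrm{Var}_k)$ satisfy*
$$x\equiv\mathbb L^d+\mathbb L[Y]-[Z]\pmod{F_{d-2}},\qquad\dim Y\le d-2,\quad\dim Z\le d-1 .$$
*There are a model $W$ of dimension $d$ and a finite variety $Z_0$ with $x=[W]-[Z_0]$. If $k$ is infinite, one can take $Z_0$ empty.*

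*Proof.* Apply Lemma 3.2.1, inside $H\cong\mathbb A^{d-1}$, to the components of $Y$ of dimension $d-2$ in turn. At each step let $B$ contain the subvarieties already chosen. We obtain distinct closed subvarieties of $H$, birational to these components and missing the origin.

Let $C$ be their union and let $\Sigma$ be its singular locus. Then $\dim\Sigma\le d-3$ and $[C\setminus\Sigma]\equiv[Y]$ modulo $F_{d-3}$. Let $V_0$ be the blow-up of $\mathbb A^d\setminus\Sigma$ along $C\setminus\Sigma$, which is smooth of codimension two. It is a model, and
$$[V_0]=\mathbb L^d-[\Sigma]+\mathbb L[C\setminus\Sigma].$$
Thus $[V_0]-x=[Z]+R$ with $R\in F_{d-2}$.

Define $V_{c}$ inductively by blowing up a $k$-point of $V_{c-1}$ lying over the origin. Each $V_c$ is a model, and
$$[V_c]-x=[Z]+c(\mathbb L+\dots+\mathbb L^{d-2})+(c\mathbb L^{d-1}+R).$$
For $c$ large, Corollary 3.2.3 shows that the right side is the class of a variety of dimension $\le d-1$. Subtracting this variety from $V_c$ by Lemma 3.2.2 gives $W$ and $Z_0$.

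Suppose that $k$ is infinite. Then $W$ contains a copy of a non-empty open subset of $\mathbb A^1$. Every finite extension of $k$ is the residue field of infinitely many closed points of that open set, as one sees by translating a primitive element. So $Z_0$ embeds in $W$, and we replace $W$ by $W\setminus Z_0$. ∎

### 3.4. Proof of Theorem 1.3

Assume (a) and (b). Proposition 3.3.1 gives $N=N_W-N_{Z_0}$. Let $b_e(\cdot)$ denote the number of closed points of degree $e$. By Möbius inversion, $b_e(W)-b_e(Z_0)$ is the number of orbits of length $e$ of the permutation in (a). It is therefore non-negative. For each $e$, remove $b_e(Z_0)$ closed points of degree $e$ from $W$. Only finitely many points are removed, and the resulting open subset has counting function $N$.

Conversely, let $W$ be smooth, quasi-projective and rational of dimension $d$. Frobenius on $W(\mathbb F)$ gives (a). For (b), let $U$ be a common dense open subset of $W$ and $\mathbb P^d$. Each component $E$ of $W\setminus U$ of dimension $d-1$ defines a divisorial valuation whose centre on $\mathbb P^d$ lies outside $U$.

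If the centre is a divisor, it is a component of $\mathbb P^d\setminus U$ birational to $E$, and different $E$ give different components. Otherwise $E$ is birational to an exceptional divisor over the smooth variety $\mathbb P^d$. By Abhyankar's theorem [9, Theorem VI.1.2] it is then ruled, that is, birational to some $\mathbb A^1\times Y_E$.

Let $Z$ be the union of the $(d-1)$-dimensional components of $\mathbb P^d\setminus U$ that do not occur as centres. Then
$$[W]\equiv\mathbb L^d+\mathbb L\Big([\mathbb A^{d-2}]+\sum_E[Y_E]\Big)-[Z]\pmod{F_{d-2}}.$$
Absorbing the negative part of the error in $Z$ gives (b). ∎

## 4. The terms of highest degree

We prove the first part of Theorem 1.4. Give $y$ degree $0$, and extend the degree to $\mathbb Q(y)(t,z_1,\dots,z_g)$ by $\deg(f/h)=\deg f-\deg h$. The symbol $O(e)$ denotes an element of degree $\le e$. Note that $\deg\psi^k(f)=k\deg f$ and $\deg J=g$.

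### 4.1. The polynomial $A_n$

**Proposition 4.1.1.** *For $n\ge2$ we have $A_n=J\,(t^d+t^{d-2}s_1)+O(D-2)$.*

*Proof.* In (2.1), a box of leg length $l$ contributes a factor of degree $(g-1)(2l+1)$. So $\deg\omega_\lambda$ is $g-1$ times the sum of the squares of the column lengths of $\lambda$.

The coefficient of $T^n$ in $\mathrm{Log}\sum_\lambda\omega_\lambda T^{|\lambda|}$ is a rational combination of terms $\psi^k(\omega_{\lambda_1}\cdots\omega_{\lambda_r})$, where the $\lambda_i$ are non-empty and $k\sum|\lambda_i|=n$. The column lengths of the $\lambda_i$, each repeated $k$ times, form a partition of $n$. It has a single part only for the term $\omega_{(1^n)}$, whose coefficient is $1$. In every other case the sum of the squares of the parts is at most $(n-1)^2+1\le n^2-2$. Hence
$$H_n=(1-t)(y-1)\,\omega_{(1^n)}+O(D-2).$$

The boxes of the column $(1^n)$ have arm length $0$ and leg lengths $0,\dots,n-1$. The factor for $l=0$, multiplied by $(1-t)(y-1)$, is
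$$J_y=\prod_{i=1}^g(y-z_i)(1-t/z_i),$$
which has degree $g$. The factor for $l\ge1$ is
$$t^{(g-1)(2l+1)}\;\frac{\prod_{i}\big(1-yz_i^{-1}t^{-l}\big)\big(1-z_it^{-l-1}\big)}{(1-yt^{-l})(1-t^{-l-1})}.$$
The fraction equals $1+O(-2)$ when $l\ge2$. For $l=1$ it equals $1+yt^{-1}-t^{-2}\sum_iz_i+O(-2)$. Since $(g-1)\sum_{l=1}^{n-1}(2l+1)=d$, we obtain
$$H_n-J_y\Big(t^d+yt^{d-1}-t^{d-2}\sum_iz_i\Big)=O(D-2).$$
The left side is a Laurent polynomial, so setting $y=1$ does not increase its degree. To conclude, note that $s_1=t-\sum_iz_i+O(0)$. ∎

### 4.2. Proof of the first part of Theorem 1.4

Put $D_s=(g-1)s^2+1$, so that $D=D_n$. For $s,s'\geq 1$ we have
$$D_{s+s'}-D_s-D_{s'}=2(g-1)ss'-1>0.\tag{4.1}$$
We argue by induction on $n$. We have $\deg P_1=D_1$, and the assertion in rank $s\geq 2$ implies $\deg P_s=D_s$. So we may assume $\deg P_s=D_s$ for all $s<n$.

A product (2.4) then has degree $\sum_i k_iD_{n_i}$. List each $n_i$ exactly $k_i$ times, and append $1$'s until the sum is $n$. The list has at least two entries, so we can split it into two non-empty groups with sums $s$ and $n-s$. By (4.1), the degree of the product is at most
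$$D_s+D_{n-s}\le D+1-2(g-1)(n-1).$$
This is at most $D-3$ unless $g=n=2$. Outside that case, (2.3) and Proposition 4.1.1 give
$$P_n=J\,(t^d+t^{d-2}s_1)+O(D-2),$$
and division by $J$ gives the assertion.

If $g=n=2$, then $d=3$ and $J=s_2-t$. By (2.5) and Proposition 4.1.1,
$$Q_2=A_2/J-J-1=t^3+ts_1-s_2+O(1).$$
This proves the assertion in the remaining case. ∎

## 5. The constant term

For $R\in\mathcal R$, let $c(R)$ be its constant term. It is the value at $v=0$ of the polynomial $R(v^2,v,\dots,v)$. The map $c$ is a ring homomorphism, $c\circ\psi^k=c$, and $c(J)=1$.

### 5.1. Specializing Mellit's formula

Substitute $t=v^2$ and $z_i=v$ in (2.1). Over $\mathbb Q(y)$, the factor of each box is regular at $v=0$. Its value there is $y^{(g-1)(2a+1)}$ if $l>0$, and $y^{(g-1)(2a+1)}/(1-y^{-a-1})$ if $l=0$.

Put $a_j=\lambda_j-\lambda_{j+1}$. Then $|\lambda|=\sum_j ja_j$ and $\sum_j\lambda_j^2=\sum_ja_jS_j(a)$. The boxes of row $j$ with leg length $0$ have arm lengths $0,\dots,a_j-1$. Therefore, modulo $T^{n+1}$, the series $\sum\omega_\lambda T^{|\lambda|}$ specializes to $G(T,T^2,\dots,T^n)$, where
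$$G(x_1,\dots,x_n)=\sum_{a\in\mathbb N^n}y^{(g-1)\sum_ja_jS_j(a)}\prod_{j=1}^n\frac{x_j^{a_j}}{(1-y^{-1})\cdots(1-y^{-a_j})}.$$

After the substitution, $H_n$ is a Laurent polynomial in $v$ and $y$ which is regular at $v=0$. The specializations $v=0$ and $y=1$ thus commute, and
$$c(A_n)=\lim_{y\to1}\,(y-1)\,[T^n]\,\mathrm{Log}\,G(T,\dots,T^n).\tag{5.1}$$

### 5.2. Computation of the limit

The series $G$ is Hua's series for the quiver with $g$ loops, in the refined form studied by Rodriguez-Villegas [11], where a formula equivalent to the next lemma appears. We include a proof by the standard method of difference equations and Lagrange inversion. The matrix that arises is triangularized as in [13, §6.4].

**Lemma 5.2.1.** *Write $\log G=\sum_{a\ne0}f_a(y)x^a$. Then $(y-1)f_a(y)$ is regular at $y=1$, with value*
$$\phi_a=\frac1{\rho\,|a|\,S_n(a)}\prod_{j=1}^n\binom{\rho S_j(a)+a_j-1}{a_j}.$$

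*Proof.* Let $\tau_j$ be the substitution $x_j\mapsto yx_j$. Comparing coefficients gives
$$G-\tau_j^{-1}G=y^{(g-1)j}\,x_j\Big(\prod_i\tau_i^{\rho\min(i,j)}\Big)G .$$
After division by $G$, this reads
$$1-\exp\sum_a(y^{-a_j}-1)f_ax^a=y^{(g-1)j}x_j\exp\sum_a(y^{\rho S_j(a)}-1)f_ax^a .$$
Take the coefficient of $x^a$ for some $j$ with $a_j>0$. Induction on $|a|$ shows that $(y-1)f_a$ is regular at $y=1$. Call its value $\phi_a$.

Put $\Theta_j=\exp\sum_aa_j\phi_ax^a$ and $u_j=1-\Theta_j^{-1}$. At $y=1$ the equations become
$$u_i=x_i\prod_j(1-u_j)^{-\rho\min(i,j)},\qquad 1\le i\le n .$$
Fix $a\ne0$ and write $S_j=S_j(a)>0$. Let $s$ be an indeterminate and put $p_j=\rho S_j+s$. The Lagrange–Good inversion formula [6] gives
$$[x^a]\prod_j\Theta_j^{\,s}=[u^a]\ \prod_j(1-u_j)^{-p_j}\,\det\Big(\delta_{ij}-\rho\min(i,j)\frac{u_j}{1-u_j}\Big).$$
The $j$-th column of the matrix involves only $u_j$. With $B_j=\binom{p_j+a_j-1}{a_j}$ we have
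$$[u_j^{a_j}](1-u_j)^{-p_j}=B_j,\qquad[u_j^{a_j}]\,u_j(1-u_j)^{-p_j-1}=\frac{a_j}{p_j}B_j .$$
Extracting coefficients column by column, we get
$$[x^a]\prod_j\Theta_j^{\,s}=\det(sI+\rho M)\prod_j\frac{B_j}{p_j},$$
where $M$ is the endomorphism of $\mathbb Q^n$ given by $(M\xi)_i=\sum_j\min(i,j)\,a_j(\xi_i-\xi_j)$.

Let $L_k$ be the subspace defined by $\xi_k=\xi_{k+1}=\dots=\xi_n$. It is $M$-stable, and $M$ vanishes on $L_1$. For $\xi\in L_{k+1}$,
$$(M\xi)_k-(M\xi)_{k+1}=\Big(\sum_{j\le k}ja_j+k\sum_{j>k}a_j\Big)(\xi_k-\xi_{k+1})=S_k\,(\xi_k-\xi_{k+1}).$$
So the eigenvalues of $M$ are $0,S_1,\dots,S_{n-1}$, and $\det(sI+\rho M)=s\,p_1\cdots p_{n-1}$. Hence
$$[x^a]\prod_j\Theta_j^{\,s}=\frac{s}{\rho S_n+s}\prod_jB_j .$$
The derivative of the left side at $s=0$ is $|a|\phi_a$, and the formula follows. ∎

### 5.3. Proof of the second part of Theorem 1.4

As $y\to1$, the function $(y-1)f_b(y^l)$ tends to $\phi_b/l$. So (5.1) and Lemma 5.2.1 give
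$$c(A_n)=\sum_{l\mid n}\ \sum_{\substack{a\vdash n\\ a\in l\mathbb N^n}}\frac{\mu(l)}{l^2}\,\phi_{a/l}
=\sum_{l\mid n}\sum_{a\vdash n}\frac{\mu(l)}{\rho\,n\,|a|}\prod_{j=1}^n[u^{a_j}](1-u^l)^{-\rho S_j(a)/l}.$$
This is the right side of (2.3) with $P_1$ replaced by $1$ and all other $P_s$ replaced by $0$.

Now apply $c$ to (2.3), assuming by induction that $c(P_s)=0$ for $2\le s<n$. Since $c(P_1)=1$ and $P_n$ has coefficient $1$, we get $c(A_n)=c(P_n)+c(A_n)$. Thus $c(Q_n)=c(P_n)=0$. ∎

## 6. Proof of Theorems 1.1 and 1.2

### 6.1. Proof of the first part of Theorem 1.1

Note that $d\ge3$. Let $C$ be a smooth projective curve of genus $g$ over a perfect field. By Theorem 1.4 and Lemma 2.2.1,
$$\mathrm{ev}_C(Q_n)\equiv\mathbb L^d+\mathbb L\,[\mathbb A^{d-3}\times C]-\delta\,[\mathrm{Sym}^2C]\pmod{F_{d-2}}.\tag{6.1}$$
Taking $C=X_1$ shows that $N(m)=Q_n\langle m\rangle$ satisfies condition (b) of Theorem 1.3. Since $N=T_n/T_1$, it satisfies condition (a) by Lemma 2.1.1.

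Theorem 1.3 gives $W$ with $N_W=T_n/T_1$. Hence $V=\mathrm{Jac}(X_1)\times W$ satisfies $N_V=T_n$. By Möbius inversion, $V(\mathbb F)$ and $E_n$ have the same number of Frobenius orbits of each finite length, which gives the bijection. ∎

### 6.2. Proof of the second part of Theorem 1.1

A function of $m$ has at most one expression as a finite sum $\sum_\alpha n_\alpha\alpha^m$ over distinct non-zero complex numbers $\alpha$.

Each non-constant monomial of $P_n$ is a non-empty product of elements $z_i$ and $t/z_i$. Its value at $(q,\sigma_1,\dots,\sigma_g)$ therefore has absolute value greater than $1$. So the coefficient of $1^m$ in $T_n(m)$ is $c(P_n)$, which is zero by Theorem 1.4.

Suppose that $T_n=N_{V'}$ with $V'$ smooth and proper. By the first part, $V'$ is not empty. By Deligne's purity theorem [2, Corollaire 3.3.9], the Frobenius eigenvalues on $H^i(V'_{\mathbb F},\mathbb Q_\ell)$ have absolute value $q^{i/2}$. The coefficient of $1^m$ in $N_{V'}(m)$ thus comes from $H^0$ alone. It equals the number of connected components of $V'$, which is positive. This is a contradiction. ∎

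### 6.3. Proof of Theorem 1.2

By noetherian induction it suffices to assume $S$ integral and to construct the family over a dense open subset. Let $K$ be the function field of $S$. If $K$ is finite, then $S=\mathrm{Spec}\,K$ and we apply Theorem 1.1, whose conclusion is stable under finite extension of the ground field.

Suppose that $K$ is infinite, and let $k$ be its perfect closure. By (6.1) and Proposition 3.3.1, there is a model $W$ over $k$ with
$$[W]=\mathrm{ev}_{\mathcal X_k}(Q_n)\quad\text{in }K_0(\mathrm{Var}_k).\tag{6.2}$$
This equality follows from finitely many isomorphisms and decompositions into a closed subset and its complement.

In characteristic zero, $k=K$. In characteristic $p$, these data and the model are defined over $K^{1/p^r}$ for some $r$. We transport them to $K$ by the isomorphism $x\mapsto x^{p^r}$. This replaces $\mathcal X$ by its pullback under a power of the absolute Frobenius of $S$. The zeta functions of the fibres over finite fields are unchanged, and so are the numbers $Q_n\langle m\rangle$. We may therefore assume that everything is defined over $K$.

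After shrinking $S$, the model $W$ extends to a smooth quasi-projective morphism $\mathcal W\to S$ whose fibres are models. The isomorphisms and decompositions giving (6.2) extend as well, and symmetric powers of smooth curves commute with base change. Counting points in the fibre at $s\in S(\mathbb F_q)$ gives $N_{\mathcal W_s}(m)=Q_n\langle m\rangle$ for the curve $\mathcal X_s$ and all $m\geq 1$. ∎
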